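\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\id}{{\mathbf{id}}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\dd}{{\mathsf d}}
\newcommand{\rd}{{\mathrm d}}
\DeclareMathOperator{\Mat}{{\mathsf{Mat}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
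\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{|}{|}

\begin{document}
\title{Rigidity of invertible subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that invertible subalgebras on $\ZZ^\dd$ are rigid in every dimension.
If two of them are close in norm on all cubes of a fixed size,
then one is carried onto the other by the time evolution of a weak Hamiltonian
whose terms decay faster than any power.
No ancillas are used, and the threshold of closeness depends only on~$\dd$.
Likewise, nearby quantum cellular automata (QCA) differ by such an evolution,
and their boundary algebras are conjugate by one.
We also prove that every visibly simple subalgebra is invertible,
and that every locality-preserving map from an invertible subalgebra
extends to a quantum circuit with ancillas.
This settles two questions of Haah, and a third one up to tails.
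\end{abstract}
\maketitle

Haah~\cite{Haah} showed that QCA on $\ZZ^{\dd+1}$, modulo blending and shifts,
are classified by the Brauer group of invertible subalgebras on~$\ZZ^\dd$.
This group vanishes for $\dd=1$~\cite{FH,Haah},
and it is nonzero for $\dd=2$ by work of Yang~\cite{Yang} and of Kwan, Long, and Haah~\cite{KLH}.
An invertible subalgebra is specified by continuous data,
so before any classification one should know whether it can be deformed into something new.
Haah asked for one form of this statement:
do two QCA that are sufficiently close have boundary algebras of the same Brauer class?
For QCA on a line the answer is yes,
by Ranard, Walter, and Witteveen~\cite{RWW},
who also showed that approximate QCA of index zero on a line are Hamiltonian evolutions;
see~\cite{RWW2} for finite chains.
These arguments use the one-dimensional index~\cite{GNVW},
and no complete invariant is available in dimension three or higher.

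Our main result,~\ref{thm:main}, needs no invariant.
It says that two invertible subalgebras that are locally close
are conjugate by the time evolution of a quasi-local Hamiltonian.
This is a perturbation theorem in the sense of Kadison and Kastler~\cite{KK},
in which the conjugating automorphism respects the geometry of the lattice.
The local dimensions play no role and may be unbounded.
It follows that boundary algebras of nearby QCA are conjugate (\ref{cor:boundary}),
and that translation invariant invertible subalgebras
form only countably many classes up to Hamiltonian evolution (\ref{cor:countable}).

We should say plainly where this falls short.
The central problem of the subject is to compute the Brauer group, and we do not solve it.
Nor do we answer the question above for \emph{strictly} locality-preserving isomorphisms,
since our conjugation has tails.
We prove in~\ref{prop:strict} that the strict question
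is equivalent to asking that no Brauer nontrivial QCA be a rapid limit of circuits.
That is a form of the comparison between strict and approximate QCA posed in~\cite{KLH}.

Two other questions of~\cite[\S6]{Haah} are settled without qualification.
The visibly simple subalgebras of Freedman and Hastings~\cite{FH}
are invertible on infinite lattices (\ref{thm:VS}),
and locality-preserving images of invertible subalgebras are invertible (\ref{thm:extension}).

The proof of the main result combines several known ideas.
Averaging over a unitary group to obtain an intertwiner is standard in perturbation theory~\cite{Christensen}.
Recovering a local Hamiltonian from a derivation by partial traces is as in~\cite{KS}.
Newton iteration with a growing interaction range is familiar from stability proofs for gapped phases~\cite{BHM}.
The link to subalgebras is the QCA that exchanges two copies of an invertible subalgebra,
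which Yang calls the Brauer swap~\cite{Yang,Yang2}.
Our observation is that the two swaps of nearby subalgebras differ by a QCA near the identity,
and that a partial trace of its approximate generator
moves one subalgebra onto the other up to second order.

We fix notation in~\S\ref{sec:setup}.
Visibly simple subalgebras and the extension problem are treated in~\S\ref{sec:VS}.
In~\S\ref{sec:QCA} we set up the iteration and apply it to QCA near the identity.
The main result and its consequences are in~\S\ref{sec:main},
and~\S\ref{sec:discussion} explains what remains of the strict question.

\section{Setup}\label{sec:setup}

Let $\dd\ge1$. We put a matrix algebra of size $p(s)<\infty$ on each site $s\in\ZZ^\dd$,
and write $\Mat=\Mat(\ZZ^\dd,p)$ for the algebra of finitely supported operators.
A bar denotes norm closure, and $\tr$ is the normalized trace.
For $S\subseteq\ZZ^\dd$, the operators supported on~$S$ form $\Mat(S)$,
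and $S^{+\ell}$ is the set of sites within $\ell_\infty$-distance~$\ell$ of~$S$.
All subalgebras and homomorphisms are unital and respect the adjoint.
For a subalgebra $\calA$ we put $\calA(S)=\calA\cap\Mat(S)$.
We write $E_S$ for the normalized partial trace over~$S$.
It is a contraction that does not enlarge supports,
and $E_{\{s\}}(x)=\int gxg^\dag\,\rd g$ with the Haar measure on the unitaries of $\Mat(\{s\})$.

A homomorphism $\phi$ has {\bf spread}~$\ell$ if $\Supp\phi(x)\subseteq\Supp(x)^{+\ell}$ for all~$x$.
Spreads are positive integers and are only upper bounds.
A {\bf QCA} is an automorphism of $\Mat$ with finite spread.
A {\bf circuit} is a finite composition of layers,
each of which conjugates by unitaries with disjoint supports of bounded diameter.

\begin{definition}[\cite{Haah,FH}]
Let $\calA\subseteq\Mat$ be a subalgebra with commutant $\calB$ in $\Mat$.
It is {\bf invertible} with spread~$\ell$ if, for every finite~$S$,
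each element of $\Mat(S)$ is a sum of products $ab$ with $a\in\calA(S^{+\ell})$ and $b\in\calB(S^{+\ell})$.
It is {\bf visibly simple (VS)} with range~$\ell$ if, whenever $a\in\calA$ and $s\in\Supp(a)$,
some element of $\calA(\{s\}^{+\ell})$ fails to commute with~$a$.
\end{definition}

We use the following published results.
\begin{enumerate}
\item[(F1)] If $\calA$ is invertible with spread~$\ell$,
then $\calA$ is simple, both $\calA$ and its commutant $\calB$ are VS with range~$\ell$,
and multiplication $\calA\otimes\calB\to\Mat$ is an isomorphism~\cite[2.2, 2.5, 2.6]{Haah}.
\item[(F2)] If $\alpha$ is a QCA with spread~$\ell$, then so is $\alpha^{-1}$,
and $\alpha\otimes\alpha^{-1}$ is a circuit~\cite{ANW}, \cite[3.2, 3.12]{Haah}.
\item[(F3)] Let $\calX\subseteq\calZ$ be subalgebras of a full matrix algebra.
Suppose $\tr(\pi\pi')=\tr(\pi)\tr(\pi')$ for all minimal central projectors $\pi$ of $\calX$ and $\pi'$ of~$\calZ$.
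Then there is a subalgebra $\calM$, isomorphic to a full matrix algebra,
with $\calX\subseteq\calM\subseteq\calZ$~\cite[Lemma~3.8]{FH}, \cite[B.2]{Haah}.
\item[(F4)] Let $\alpha$ be a QCA on $\ZZ^{\dd+1}$ with spread $\ell\ge2$.
Let $P$, $T$, and $W$ be the sets of sites whose first coordinate lies in
$(-\infty,0]$, $(-\infty,-\ell]$, and $(-\ell,\ell]$, respectively.
The {\bf boundary algebra} $\partial\alpha=\alpha(\Mat(P))\cap\Mat(W)$
satisfies $\alpha(\Mat(P))=\Mat(T)\otimes\partial\alpha$.
With $W$ regarded as a copy of $\ZZ^\dd$, it is invertible with spread~$2\ell$~\cite[3.4, 3.6]{Haah}.
\end{enumerate}

We compare two homomorphisms defined on $\Mat$ by the metric of~\cite[A.1]{Haah}
and by its single-site version:
\begin{align}
\dist(\alpha,\beta)=\sup_{x\text{ nonscalar}}\frac{\norm{\alpha(x)-\beta(x)}}{\norm x\,\abs{\Supp(x)}},
\qquad
\Delta(\alpha,\beta)=\sup_s\ \sup_{x\in\Mat(\{s\}),\,\norm x\le1}\norm{\alpha(x)-\beta(x)}.
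\end{align}

To {\bf block by~$L$} is to tile the lattice by cubes of side~$L$ and to regard each cube as one site.
A spread at most $L$ becomes spread~$1$ after blocking, both for QCA and for invertible subalgebras.

\begin{definition}\label{def:evolution}
Let $H(t)$, $0\le t<1$, be a formal sum of finitely supported hermitian terms.
Suppose that $H(t)$ is constant on each interval $[t_j,t_{j+1})$ of a sequence $0=t_0<t_1<\cdots\to1$,
and that on each interval its terms have disjoint supports of bounded diameter.
Define $U_t$ by $U_0=\id$ and $\partial_tU_t(x)=U_t([\ii H(t),x])$.
An automorphism $U$ of $\overline{\Mat}$ is an {\bf evolution of strength~$\eta$ on scale~$\ell$}
if $U(x)=\lim_{t\to1}U_t(x)$ for all $x$, for some such $H(t)$ in which
\begin{align}
\text{every term of diameter $r$ has norm at most }\ \eta\exp\big(-(r/\ell)^\kappa\big).
\end{align}
The exponent $\kappa>0$ depends only on $\dd$ and is fixed in~\ref{lem:limit}.
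\end{definition}

All constants implied by $O(\cdot)$ depend only on~$\dd$.

\section{Visibly simple subalgebras}\label{sec:VS}

\begin{lemma}\label{lem:factor}
Let $\calA$ be VS with range~$\ell$, and let $S$ be finite.
There is a subalgebra $\calM\subseteq\calA(S^{+2\ell})$, isomorphic to a full matrix algebra,
with the following property.
If $y$ lies in the algebra generated by $\calM$ and $\Mat(S)$, and $y$ commutes with~$\calM$,
then $y$ commutes with~$\calA$.
\end{lemma}

\begin{proof}
By the VS property, an element of $\calA$ that commutes with $\calA(T^{+\ell})$ has support disjoint from~$T$.
In particular, the center of $\calA(S^{+2\ell})$ is supported away from $S^{+\ell}$.
The trace factorizes over disjoint supports,
so (F3) gives $\calM$ with $\calA(S^{+\ell})\subseteq\calM\subseteq\calA(S^{+2\ell})$.

Let $e_{ij}$ be matrix units of $\calM$. Every $x\in\Mat$ can be written as
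\begin{align}
x=\sum_{i,j}e_{ij}x_{ij},\qquad x_{ij}=\sum_ke_{ki}\,x\,e_{jk},\label{eq:units}
\end{align}
and each $x_{ij}$ commutes with $\calM$.
For $a\in\calA$, the elements $a_{ij}$ belong to $\calA$ and commute with $\calA(S^{+\ell})$,
so they are supported away from~$S$.
They therefore commute with both $\calM$ and $\Mat(S)$, and hence with~$y$.
Since $y$ also commutes with every $e_{ij}$, it commutes with~$a$.
\end{proof}

\begin{theorem}\label{thm:VS}
A VS subalgebra with range $\ell$ is invertible with spread~$2\ell$.
\end{theorem}

\begin{proof}
Given $x\in\Mat(S)$, take $\calM$ from~\ref{lem:factor} and expand $x$ as in~\eqref{eq:units}.
All factors are supported on $S^{+2\ell}$.
We have $e_{ij}\in\calA$, and each $x_{ij}$ commutes with $\calA$ by~\ref{lem:factor}.
\end{proof}

The same lemma controls almost commuting elements, which we will need later.

\begin{lemma}\label{lem:twirl}
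Let $\calA$ be VS with range $\ell$ and commutant $\calB$, and let $x\in\Mat(S)$ with $S$ finite.
If $\norm{[x,g]}\le\eta$ for all unitaries $g\in\calA(S^{+2\ell})$, then $x$ is within $\eta$ of~$\calB$.
\end{lemma}

\begin{proof}
The average $\int gxg^\dag\,\rd g$ over the unitaries of $\calM$ is within $\eta$ of $x$,
and it belongs to $\calB$ by~\ref{lem:factor}.
\end{proof}

\begin{theorem}\label{thm:extension}
Let $\calA\subseteq\Mat(\ZZ^\dd,p)$ be invertible with spread~$\ell$,
and let $\phi:\calA\to\Mat(\ZZ^\dd,q)$ be a homomorphism with spread~$r$.
Then $\phi$ is injective, $\phi^{-1}$ has spread $\ell+r$,
and $\phi(\calA)$ is invertible with spread $2\ell+4r$.
There is a QCA on $\Mat(\ZZ^\dd,p)\otimes\Mat(\ZZ^\dd,q)$ that maps $a\otimes\one$ to $\one\otimes\phi(a)$ for all $a\in\calA$.
After adding a second copy of this system, the QCA can be taken to be a circuit.
\end{theorem}

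\begin{proof}
The map is injective because $\calA$ is simple.
Let $a\in\calA$ and $t\in\Supp(a)$.
By (F1) there is $w\in\calA(\{t\}^{+\ell})$ with $[w,a]\neq0$.
Then $\phi(w)$ is supported within $\ell+r$ of $t$ and does not commute with $\phi(a)$.
So $t$ is within $\ell+r$ of $\Supp\phi(a)$, which bounds the spread of $\phi^{-1}$.
Every site of $\Supp\phi(a)$ is within $r$ of such a site~$t$,
so $\phi(\calA)$ is VS with range $\ell+2r$. It is invertible by~\ref{thm:VS}.

Let $\calB$ and $\calD$ be the commutants of $\calA$ and $\phi(\calA)$. By (F1), the formula
\begin{align}
\theta\big(ab\otimes\phi(a')d\big)=a'b\otimes\phi(a)d\qquad(a,a'\in\calA,\ b\in\calB,\ d\in\calD)
\end{align}
defines an automorphism, and the bounds above give it spread $3\ell+5r$.
Finally, $\theta\otimes\theta^{-1}$ is a circuit by (F2).
\end{proof}

\section{QCA near the identity}\label{sec:QCA}

We begin with the estimate that keeps the local dimensions out of all constants.

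\begin{lemma}\label{lem:average}
Let $\calM_1,\ldots,\calM_n$ be mutually commuting finite dimensional subalgebras,
and let $\alpha,\beta$ be homomorphisms from the algebra $\calM$ they generate into a $C^*$-algebra.
Suppose $\norm{\alpha(g)-\beta(g)}\le\delta$ for every unitary $g$ of every $\calM_i$.
Let $w=\int\alpha(g)\beta(g)^\dag\,\rd g$,
where $g=g_1\cdots g_n$ is a product of independent Haar unitaries $g_i\in\calM_i$.
Then, for all $x\in\calM$,
\begin{align}
\norm{w-\one}\le n\delta,\qquad\alpha(x)w=w\beta(x),\qquad\norm{\alpha(x)-\beta(x)}\le2n\delta\norm x.
\end{align}
In particular, $\Delta\le\dist\le2\Delta$, and blocking by $L$ multiplies $\Delta$ by at most $2L^\dd$.
\end{lemma}

\begin{proof}
Changing one factor at a time gives $\norm{\alpha(g)-\beta(g)}\le n\delta$, and hence the first claim.
Invariance of the Haar measure gives the second claim for the products $g_1\cdots g_n$, which span~$\calM$.
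Therefore $\alpha(x)-\beta(x)=\alpha(x)(\one-w)-(\one-w)\beta(x)$, which gives the third.
\end{proof}

Next we show that a QCA near the identity has a local generator to first order.

\begin{lemma}\label{lem:linear}
Let $\gamma$ be a QCA with spread~$2$ and $\Delta(\gamma,\id)\le\delta$.
There are hermitian $k_s\in\Mat(\{s\}^{+2})$ with $\norm{k_s}\le\delta$ such that $K=\sum_sk_s$ satisfies
\begin{align}
\norm*{\gamma(x)-x-[\ii K,x]}\le3\abs{S^{+4}}^2\delta^2\norm x
\end{align}
for every finite $S$ and every $x\in\Mat(S)$.
\end{lemma}

\begin{proof}
For a finite set $T$, let $\one+y_T=\int\gamma(g)g^\dag\,\rd g$
be the average of~\ref{lem:average} for the single-site algebras in~$T$.
Then $\norm{y_T}\le\abs T\delta$, and $y_s=y_{\{s\}}$ is supported on $\{s\}^{+2}$.
For $s\notin T$, we perform the integral over the site $s$ last and find
\begin{align}
y_{T\cup\{s\}}=y_s+E_{\{s\}}(y_T)+\int(\gamma(g)-g)\,y_T\,g^\dag\,\rd g ,
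\end{align}
where $g$ ranges over the unitaries on~$s$.
The last term has norm at most $\abs T\delta^2$.
Order the sites lexicographically and build up $T$ in increasing order. By induction,
\begin{align}
\norm[\Big]{y_T-\sum_{s\in T}E_{\{t\in T:\,t>s\}}(y_s)}\le\tfrac12\abs T^2\delta^2.\label{eq:telescope}
\end{align}
Put $z_s=E_{\{t\in\ZZ^\dd:\,t>s\}}(y_s)$ and $Z=\sum_sz_s$.
Each $z_s$ is supported on $\{s\}^{+2}$ and has norm at most~$\delta$.

Now let $x\in\Mat(S)$ and $T=S^{+4}$.
If $s\in S^{+2}$, then $\{s\}^{+2}\subseteq T$, so the $s$-th summand in~\eqref{eq:telescope} equals~$z_s$.
For any other $s$, that summand and $z_s$ both commute with~$x$.
Hence $\norm{[y_T,x]-[Z,x]}\le\abs T^2\delta^2\norm x$.
The relation $\gamma(x)(\one+y_T)=(\one+y_T)x$ can be rearranged as
\begin{align}
\gamma(x)-x=[y_T,x]-(\gamma(x)-x)y_T ,
\end{align}
and the last term has norm at most $2\abs S\abs T\delta^2\norm x$ by~\ref{lem:average}. Thus
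\begin{align}
\norm{\gamma(x)-x-[Z,x]}\le3\abs T^2\delta^2\norm x .
\end{align}
Applying this to $x^\dag$ and taking the adjoint gives the same bound with $-Z^\dag$ in place of~$Z$.
We average the two bounds and set $k_s=(z_s-z_s^\dag)/2\ii$.
\end{proof}

Exponentiating such a generator would create tails, so we use a circuit that agrees with it to first order. Put
\begin{align}
r_0=4\cdot5^\dd,\qquad R=2r_0+1 .
\end{align}
Let $H=\sum_sh_s$ with hermitian $h_s\in\Mat(\{s\}^{+2})$.
For each class of sites modulo $5\ZZ^\dd$, the gates $e^{\ii h_s}$ with $s$ in that class have disjoint supports and form a layer.
Let $C_H$ be the composition of these $5^\dd$ layers in a fixed order. It has spread~$r_0$.

\begin{lemma}\label{lem:circuit}
If $\norm{h_s}\le\delta$ for all $s$, then for $x\in\Mat(S)$ and $n=\abs{S^{+r_0}}$,
\begin{align}
\norm*{C_H^{\pm1}(x)-x}\le2n\delta\norm x,\qquad
\norm*{C_H^{\pm1}(x)-x\mp[\ii H,x]}\le2n^2\delta^2\norm x .
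\end{align}
\end{lemma}

\begin{proof}
Only the $n$ gates with $s\in S^{+r_0}$ can act on $x$.
Let $D_s=\pm[\ii h_s,\cdot]$, which has norm at most $2\delta$,
and let $f(t)=\big(\prod_se^{tD_s}\big)(x)$ with these gates in the appropriate order.
Each factor is an isometry, so $\norm{f'(t)}\le2n\delta\norm x$ and $\norm{f''(t)}\le(2n\delta)^2\norm x$.
Since $f(1)=C_H^{\pm1}(x)$ and $f'(0)=\pm[\ii H,x]$, Taylor's formula gives both claims.
\end{proof}

Each step of our iteration will square the error and increase the length scale by the factor~$R$.
The next lemma assembles the resulting circuits.

\begin{lemma}\label{lem:limit}
Let $L_k=\ell R^k$ and $\delta_k\le\delta_0e^{1-2^k}$ for $k\ge0$.
Let $C_k$ be a circuit of the form $C_H$ on the lattice blocked by~$L_k$, with terms of norm at most~$\delta_k$.
Put $V_k=C_0\circ\cdots\circ C_{k-1}$.
Then $V_k$ has spread $L_k$ on the original lattice,
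and $V_k$ and $V_k^{-1}$ converge pointwise to mutually inverse automorphisms $U$ and $U^{-1}$ of $\overline{\Mat}$.
Moreover, $U$ is an evolution of strength $O(\delta_0)$ on scale~$\ell$.
\end{lemma}

\begin{proof}
The spread of $V_k$ is at most $(r_0+1)(L_0+\cdots+L_{k-1})\le L_k$.
So, for $x\in\Mat(S)$, each of $x$ and $y=V_k^{-1}(x)$ meets at most $3^\dd\abs S$ blocks of side~$L_k$.
By~\ref{lem:circuit}, both
\begin{align}
\norm{V_{k+1}(x)-V_k(x)}=\norm{C_k(x)-x}\quad\text{and}\quad
\norm{V_{k+1}^{-1}(x)-V_k^{-1}(x)}=\norm{C_k^{-1}(y)-y}
\end{align}
are $O(\abs S\delta_k)\norm x$, which is summable in~$k$.
All these maps are isometric homomorphisms,
so they converge pointwise on $\overline{\Mat}$, and the identities $V_kV_k^{-1}=V_k^{-1}V_k=\id$ pass to the limit.

Run the $5^\dd$ layers of $C_k$ one after another, for equal times, during $[1-2^{-k},1-2^{-k-1})$.
For $t$ in this interval, $U_t(x)$ is within $O(\abs S\delta_k)\norm x$ of $V_k(x)$, so $U_t(x)\to U(x)$.
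The Hamiltonian terms in this interval have diameter at most $5L_k$ and norm at most $5^\dd2^{k+1}\delta_k$.
Fix $\kappa$ by $(5R)^\kappa=3/2$, so that $(5L_k/\ell)^\kappa\le(3/2)^{k+1}$.
The claimed strength follows because $2^{k+1}\exp\big(1-2^k+(3/2)^{k+1}\big)$ is bounded in~$k$.
\end{proof}

\begin{theorem}\label{thm:QCA}
There is $\epsilon>0$, depending only on $\dd$, with the following property.
If QCA $\alpha,\beta$ on $\Mat(\ZZ^\dd,p)$ have spread $\ell$ and $\delta_0=\ell^\dd\dist(\alpha,\beta)\le\epsilon$,
then $\beta^{-1}\alpha$ is an evolution of strength $O(\delta_0)$ on scale~$\ell$.
In addition, there are circuits $V_k$ with spread $\ell R^k$ such that
$\dist(\beta^{-1}\alpha,V_k)\le2\delta_0e^{1-2^k}$.
\end{theorem}

\begin{proof}
On the lattice blocked by $\ell$, the QCA $\gamma_0=\beta^{-1}\alpha$ has spread $2$ and $\Delta(\gamma_0,\id)\le\delta_0$.
Suppose that $\gamma_k$ has spread $2$ and $\Delta(\gamma_k,\id)\le\delta_k$ on the lattice blocked by~$L_k=\ell R^k$.
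Take $K$ from~\ref{lem:linear}, and put $C_k=C_K$ and $\gamma_{k+1}=C_k^{-1}\gamma_k$.
By~\ref{lem:linear} and~\ref{lem:circuit},
\begin{align}
\Delta(\gamma_{k+1},\id)=\Delta(\gamma_k,C_k)=O(\delta_k^2).
\end{align}
The spread of $\gamma_{k+1}$ is $r_0+2\le R$.
After a further blocking by $R$, the inductive hypothesis holds with $\delta_{k+1}=\Lambda\delta_k^2$,
where $\Lambda$ depends only on~$\dd$ by~\ref{lem:average}.
We choose $\epsilon=1/(e\Lambda)$, which gives $\delta_k\le\delta_0e^{1-2^k}$.

We have $\gamma_0=V_k\gamma_k$, and an operator $x$ meets at most $\abs{\Supp(x)}$ blocks.
So $\dist(\gamma_0,V_k)=\dist(\gamma_k,\id)\le2\delta_k$ on the original lattice, by~\ref{lem:average}.
Hence $\gamma_0$ is the limit $U$ of~\ref{lem:limit}.
\end{proof}

\section{Nearby invertible subalgebras}\label{sec:main}

\begin{definition}
Two invertible subalgebras $\calA,\calC\subseteq\Mat$ with spread $\ell$ are {\bf $\eta$-close}
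if, for every cube $Q$ of side $7\ell$,
each $a\in\calA(Q)$ is within $\eta\norm a$ of $\calC$,
and each $c\in\calC(Q)$ is within $\eta\norm c$ of~$\calA$.
\end{definition}

Throughout this section, $\calB$ and $\calD$ denote the commutants of $\calA$ and $\calC$, respectively.
We regard $\Mat\otimes\Mat$ as a local operator algebra on $\ZZ^\dd$ with both copies of a site at the same point.
By (F1), the {\bf Brauer swap}
\begin{align}
\tau_\calA(ab\otimes a'b')=a'b\otimes ab'\qquad(a,a'\in\calA,\ b,b'\in\calB)
\end{align}
is a QCA of $\Mat\otimes\Mat$. It squares to the identity and has the same spread as~$\calA$.
Let $\tr_1=\tr\otimes\id:\Mat\otimes\Mat\to\Mat$, a contraction.
Writing $x$ as a sum of products $ab$, we see that
\begin{align}
\tr_1\tau_\calA(x\otimes\one)\in\calA,\qquad\tr_1\tau_\calA(\one\otimes x)\in\calB\qquad\text{for all }x\in\Mat,
\label{eq:project}
\end{align}
and that the first expression equals $x$ if $x\in\calA$.
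So, if two swaps are close, then so are the subalgebras. The converse is the following.

\begin{lemma}\label{lem:swaps}
Let $\calC_0\subseteq\calC$ and $\calD_0\subseteq\calD$ be finite dimensional subalgebras.
Suppose that every unitary of $\calC_0$ is within $\eta$ of $\calA$,
and every unitary of $\calD_0$ is within $\eta$ of~$\calB$.
Then $\norm{\tau_\calA(x)-\tau_\calC(x)}\le16\eta\norm x$ for all $x\in\calC_0\calD_0\otimes\calC_0\calD_0$.
\end{lemma}

\begin{proof}
Let $g\in\calC_0$ be unitary, and choose $a\in\calA$ with $\norm{g-a}\le\eta$.
Then $\tau_\calA(g\otimes\one)$ is within $\eta$ of $\one\otimes a$,
which is within $\eta$ of $\one\otimes g=\tau_\calC(g\otimes\one)$.
In the same way, the two swaps agree within $2\eta$ on the unitaries of
$\one\otimes\calC_0$, $\calD_0\otimes\one$, and $\one\otimes\calD_0$.
Apply~\ref{lem:average} to these four commuting algebras.
\end{proof}

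The next lemma is the Newton step. The circuit in it acts on a single copy of~$\Mat$.

\begin{lemma}\label{lem:step}
Let $\calA,\calC$ be invertible with spread~$1$, and suppose $\Delta(\tau_\calA,\tau_\calC)\le\delta$.
There are hermitian $h_s\in\Mat(\{s\}^{+2})$ with $\norm{h_s}\le\delta$
such that $\calC^{\rm new}=C_H^{-1}(\calC)$ is invertible with spread $R$ and
\begin{align}
\Delta(\tau_\calA,\tau_{\calC^{\rm new}})=O(\delta^2).
\end{align}
\end{lemma}

\begin{proof}
The QCA $\gamma=\tau_\calC\tau_\calA$ has spread $2$, and $\Delta(\gamma,\id)=\Delta(\tau_\calA,\tau_\calC)\le\delta$.
Let $K=\sum_sk_s$ be its generator from~\ref{lem:linear}, and define
\begin{align}
h_s=\tr_1(k_s),\qquad H=\sum_sh_s .
\end{align}
Since $C_H^{\pm1}$ has spread $r_0$, the subalgebra $\calC^{\rm new}$ is invertible with spread $2r_0+1=R$.
Its commutant is $C_H^{-1}(\calD)$.

Fix a site $t$ and put $S=\{t\}^{+(r_0+1)}$, a set whose size depends only on~$\dd$.
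Let $c\in\calC(S)$ with $\norm c\le1$, and put $v=\tau_\calA(c\otimes\one)$, which is supported on $S^{+1}$.
Then $\gamma(v)=\tau_\calC(c\otimes\one)=\one\otimes c$.
In particular, $\norm{\one\otimes c-v}=O(\delta)$ by~\ref{lem:average}.
Only $O(1)$ terms of $K$ meet $S^{+1}$, so~\ref{lem:linear} gives
\begin{align}
\one\otimes c-v=[\ii K,v]+O(\delta^2)=[\ii K,\one\otimes c]+O(\delta^2).
\end{align}
We apply $\tr_1$, using $\tr_1[\ii K,\one\otimes c]=[\ii H,c]$. Together with~\ref{lem:circuit}, this gives
\begin{align}
C_H^{-1}(c)=c-[\ii H,c]+O(\delta^2)=\tr_1(v)+O(\delta^2).
\end{align}
By~\eqref{eq:project}, $\tr_1(v)\in\calA$. So $C_H^{-1}(c)$ is within $O(\delta^2)$ of~$\calA$.

For $d\in\calD(S)$ with $\norm d\le1$, put $v=\tau_\calA(\one\otimes d)$.
Now $\gamma(v)=\one\otimes d$ and $\tr_1(v)\in\calB$,
and the same calculation shows that $C_H^{-1}(d)$ is within $O(\delta^2)$ of~$\calB$.

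Thus~\ref{lem:swaps} applies to $\calA$ and $\calC^{\rm new}$,
with $\calC_0=C_H^{-1}(\calC(S))$, $\calD_0=C_H^{-1}(\calD(S))$, and $\eta=O(\delta^2)$.
Since $C_H(\Mat(\{t\}))\subseteq\Mat(\{t\}^{+r_0})\subseteq\calC(S)\calD(S)$,
the algebra $\calC_0\calD_0$ contains $\Mat(\{t\})$.
The site $t$ was arbitrary, so the claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
There is $\epsilon>0$, depending only on $\dd$, with the following property.
Let $\calA,\calC\subseteq\Mat(\ZZ^\dd,p)$ be invertible subalgebras with spread $\ell$ that are $\eta$-close, where $\eta\le\epsilon$.
Then there is an evolution $U$ of strength $O(\eta)$ on scale $\ell$ such that
$U(\overline\calA)=\overline\calC$.
\end{theorem}

\begin{proof}
Block by $\ell$, so that both subalgebras have spread $1$ and the cubes $\{s\}^{+3}$ have side $7\ell$ in the original lattice.
The unitaries of $\calC(\{s\}^{+1})$ are within $\eta$ of $\calA$ by assumption.
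A unitary of $\calD(\{s\}^{+1})$ commutes with $\calC$,
so it commutes up to $2\eta$ with every unitary of $\calA(\{s\}^{+3})$.
By (F1) and~\ref{lem:twirl}, it is within $2\eta$ of~$\calB$.
Hence~\ref{lem:swaps} gives $\Delta(\tau_\calA,\tau_\calC)\le32\eta$. Put $\delta_0=32\eta$.

Now alternate~\ref{lem:step} with blocking by~$R$.
We obtain circuits $C_k$ as in~\ref{lem:limit} such that, on the lattice blocked by $L_k$,
the subalgebra $\calC^{(k)}=V_k^{-1}(\calC)$ has spread~$1$ and
\begin{align}
\Delta(\tau_\calA,\tau_{\calC^{(k)}})\le\delta_k,\qquad\delta_{k+1}=\Lambda\delta_k^2 ,
\end{align}
with a constant $\Lambda$ that depends only on~$\dd$.
The choice $\epsilon=1/(32e\Lambda)$ ensures $\delta_k\le\delta_0e^{1-2^k}$.
Let $U$ be the evolution given by~\ref{lem:limit}.

Let $a\in\calA(S)$ with $S$ finite.
By~\ref{lem:average} and~\eqref{eq:project}, the element $a=\tr_1\tau_\calA(a\otimes\one)$
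is within $2\abs S\delta_k\norm a$ of $\tr_1\tau_{\calC^{(k)}}(a\otimes\one)\in\calC^{(k)}$.
So $V_k(a)$ is within the same distance of $\calC$, and $U(a)\in\overline\calC$.
Conversely, let $c\in\calC(S)$.
The element $V_k^{-1}(c)\in\calC^{(k)}$ meets at most $3^\dd\abs S$ blocks of side $L_k$,
so the same argument puts it within $O(\abs S\delta_k)\norm c$ of~$\calA$.
Hence $U^{-1}(c)\in\overline\calA$.
\end{proof}

We turn to boundary algebras. The evolution in the next statement takes place on the boundary itself.

\begin{corollary}\label{cor:boundary}
There is $\epsilon'>0$, depending only on $\dd$, with the following property.
If QCA $\alpha,\beta$ on $\Mat(\ZZ^{\dd+1},p)$ have spread $\ell\ge2$ and $\ell^{\dd+1}\dist(\alpha,\beta)\le\epsilon'$,
then an evolution on $\ZZ^\dd$ maps $\overline{\partial\alpha}$ onto $\overline{\partial\beta}$.
\end{corollary}

\begin{proof}
We use the notation of (F4). Both boundary algebras have spread $2\ell$.
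Let $b\in\partial\alpha$ be supported over a cube of side $14\ell$ in $\ZZ^\dd$.
Then $x=\alpha^{-1}(b)$ lies in $\Mat(P)$ and is supported on at most $4\ell(16\ell)^\dd$ sites. Hence
\begin{align}
\norm{\beta(x)-b}\le4\cdot16^\dd\epsilon'\norm b .
\end{align}
The contraction $E_T$ fixes $b$ and maps $\beta(x)\in\Mat(T)\otimes\partial\beta$ into $\partial\beta$.
So $b$ is within the same distance of $\partial\beta$.
The situation is symmetric in $\alpha$ and $\beta$, and~\ref{thm:main} applies when $\epsilon'$ is small.
\end{proof}

\begin{corollary}\label{cor:countable}
Fix $\dd$, a constant local dimension $p$, and a spread~$\ell$.
\begin{enumerate}
\item[(i)] There is a finite list of translation invariant invertible subalgebras with spread $\ell$
such that every other one is conjugate, after norm closure, to a member of the list by an evolution.
\item[(ii)] Every translation invariant QCA with spread $\ell$ has the form $\beta\circ U$,
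where $U$ is an evolution of arbitrarily small strength
and $\beta$ is a translation invariant QCA whose local rule has algebraic matrix entries.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Fix a cube $Q$ of side $7\ell$.
By translation invariance, $\calA$ and $\calC$ are $\epsilon$-close
if the unit balls of $\calA(Q)$ and $\calC(Q)$ are within Hausdorff distance~$\epsilon$.
The nonempty closed subsets of the unit ball of the finite dimensional space $\Mat(Q)$
are totally bounded in the Hausdorff metric.
Choose a finite $\epsilon$-net among our subalgebras and apply~\ref{thm:main}.

(ii) A translation invariant QCA and its inverse are specified by two linear maps $\Mat(\{0\})\to\Mat(\{0\}^{+\ell})$.
Each must be a homomorphism whose image commutes with its translates,
and the two induced endomorphisms must be mutually inverse on $\Mat(\{0\})$.
These are finitely many polynomial equations with rational coefficients in the real and imaginary parts of the entries.
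Solutions in real algebraic numbers are dense among real solutions, by the Tarski--Seidenberg principle~\cite{BCR}.
Apply~\ref{lem:average} and~\ref{thm:QCA} to a nearby algebraic solution.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that invertible subalgebras and QCA of a given spread have no continuous moduli
once Hamiltonian evolutions are regarded as trivial (\ref{thm:QCA}, \ref{thm:main}).
The Brauer group of~\cite{Haah} uses a different relation,
namely isomorphisms of finite spread after adding finite dimensional ancillas.
Our iteration need not terminate, so it does not produce such an isomorphism.
We can, however, say exactly what is missing.

Call a QCA $\alpha$ on $\ZZ^\dd$ a {\bf rapid limit of circuits}
if there are circuits $Q_j$ with spreads $\ell_j$ such that $\ell_j^\dd\dist(\alpha,Q_j)\to0$.
For instance, a QCA that equals the time evolution by a bounded strength strictly local Hamiltonian
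is a rapid limit of circuits, by the estimate in the proof of~\cite[A.17]{Haah}.
Write $[\alpha]$ for the Brauer class of the boundary algebra of~$\alpha$.
This class does not depend on the spread used to define it,
is additive under tensor product,
and is unchanged by composition with a circuit~\cite[\S3]{Haah}.

\begin{proposition}\label{prop:strict}
For each $\dd$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $\ell$ there is $\epsilon>0$, independent of the local dimensions,
such that any two QCA $\alpha,\beta$ on $\Mat(\ZZ^\dd,p)$ with spread $\ell$ and $\dist(\alpha,\beta)\le\epsilon$ satisfy $[\alpha]=[\beta]$.
\item[(ii)] Every QCA $\alpha$ on $\ZZ^\dd$ that is a rapid limit of circuits satisfies $[\alpha]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (ii). If $\alpha$ and $\beta$ are close enough,
then $\beta^{-1}\alpha$ is a rapid limit of circuits by~\ref{thm:QCA}, so $[\beta^{-1}\alpha]=0$.
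We have $\beta^{-1}\alpha\otimes\id=(\beta^{-1}\otimes\beta)(\alpha\otimes\beta^{-1})$,
and the first factor is a circuit by (F2).
Hence $[\alpha]-[\beta]=[\beta^{-1}\alpha]=0$.

Assume (i), and let $\alpha$ have spread $\ell$ and be the rapid limit of~$Q_j$.
On the lattice blocked by $L=\max(\ell,\ell_j)$, both $\alpha$ and $Q_j$ have spread~$1$.
By~\ref{lem:average}, their distance there is at most $2L^\dd$ times their original distance, and this tends to zero.
So, for large $j$, the blocked $\alpha$ has the same class as a circuit, which is zero.
Blocking changes distances by bounded factors and bounded additive constants,
so it does not affect Brauer triviality.
\end{proof}

Thus Haah's question about nearby QCA has a negative answer
precisely if some nontrivial QCA can be rapidly approximated by circuits.
We do not know whether this happens in any dimension $\dd\ge3$.
It is also open whether the stretched exponential in~\ref{def:evolution} can be replaced by an exponential.

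\end{document}
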